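\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmkx}[thmx]{Remark}
\numberwithin{equation}{subsection}
\makeatletter\let\c@equation\c@subsubsection\makeatother
\newcommand{\F}{\mathbf F}\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\Qp}{\mathbf Q_p}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}\newcommand{\cL}{\mathcal L}\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
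\newcommand{\rhobar}{\overline\rho}\newcommand{\Sat}{\overline\Phi_\sigma}
\newcommand{\lam}{\lambda}\newcommand{\ur}{\mathrm{ur}}\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\val}{\mathrm{val}}\newcommand{\pr}{\mathrm{pr}}

\title{The exact range of the spectral mod $p$ Satake isomorphism for $\GL_n(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Lee embedded the ring of functions on a non-Steinberg component $\cC_\sigma$ of the reduced Emerton--Gee stack into the Hecke algebra of the Serre weight $\sigma$, and proved that the embedding is bijective when $\sigma$ is sufficiently deep. For $\GL_n(\Qp)$, with $p$ odd and $n$ arbitrary, we determine exactly when it is bijective. The answer is an explicit congruence condition, which cannot be expressed in terms of depth. Over an arbitrary $p$-adic field with residue cardinality $q$, we show that genericity at one embedding suffices, and deduce that the proportion of exceptional weights has order $1/q$.
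\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and let $K/\Qp$ be a finite extension, with ramification index $e$ and residue field $k_K$ of cardinality $q=p^f$. We take coefficients in $\F=\overline\F_p$. Let $n\ge2$ and $\eta=(n-1,\dots,1,0)$. A Serre weight $\sigma$ of $\GL_n(k_K)$ gives rise to two commutative rings. One is the Hecke algebra $\cH(\sigma)$, which Herzig's Satake isomorphism \cite{Herzig} identifies with $\F[y_1,\dots,y_{n-1},y_n^{\pm1}]$. The other is the ring of functions on the component $\cC_\sigma$ of the reduced Emerton--Gee stack $\cX_{n,\mathrm{red}}$ \cite{EG}. The categorical $p$-adic Langlands program \cite{EGH} suggests comparing them.

For non-Steinberg $\sigma$, Lee \cite[\S5.3]{Lee} constructs an injection
\[
\Sat:\cO(\cC_\sigma)\hookrightarrow\cH(\sigma)
\]
compatible with the Satake transform. The main theorem of that paper says that $\Sat$ is bijective if $\sigma$ is $((e+1)(n-1)+2)$-deep. Lee also shows that the comparison fails for Steinberg weights, and whenever two adjacent diagonal characters of a generic point of $\cC_\sigma$ agree on inertia. This leaves the problem of finding all the weights for which it holds.

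Our main result solves this problem for $K=\Qp$. Write $\sigma=F(\mu)$ and $\lam=\mu+\eta$. Then $\sigma$ is non-Steinberg precisely when $1\le\lam_k-\lam_{k+1}\le p-1$ for all $k$.

\begin{defn*}
We call $\lam$ \emph{resonant} if there are indices $a<b$ and integers $\lam_1\ge x>x'\ge\lam_n$ such that
\[
x\equiv\lam_a \pmod p,\qquad x'\equiv\lam_b\pmod p,\qquad x\equiv x'\pmod{p-1}.
\]
\end{defn*}

\begin{thmx}[\S\ref{ss:Qp} and \S\ref{ss:fail}]\label{A}
Let $K=\Qp$ and let $\sigma=F(\mu)$ be non-Steinberg. Then $\Sat$ is an isomorphism if and only if $\mu+\eta$ is not resonant.
\end{thmx}

For $n\le3$, resonance just means that two of the $\lam_k$ are congruent modulo $p-1$. New obstructions appear for $n=4$. Take $p\ge11$ and consider the weights $\lam$ with successive differences
\[
(p-2,\,p-3,\,p-3)\qquad\text{and}\qquad(p-3,\,p-2,\,p-3).
\]
They have the same depth, and in both cases the $\lam_k$ are distinct modulo $p-1$. The map $\Sat$ is an isomorphism for the second weight but not for the first.

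For general $K$, let $(\xi_1,\dots,\xi_n)$ be the characters of $k_K^\times$ through which the diagonal torus acts on the highest weight line of $\sigma$. Given an embedding $\kappa:k_K\to\F$, write $\xi_a\xi_b^{-1}=\kappa^{m_{ab}}$ with $0\le m_{ab}<q-1$.

\begin{thmx}[\S\ref{ss:trace}]\label{B}
Let $\sigma$ be non-Steinberg. Suppose that for some $\kappa$ we have
\[
\frac{m_{ab}}{q-1}\le 1-\frac{e(n-1)}{p-1}\qquad\text{for all }a<b,
\]
with strict inequality for $(a,b)=(1,n)$. Then $\Sat$ is an isomorphism. If equality holds for $(a,b)=(1,n)$, then it is not.
\end{thmx}

Write $(\mu_j)_{j\in\Z/f}$ for the $p$-restricted highest weight of $\sigma$. We say that $\mu_j$ is \emph{$d$-deep} if every $\mu_{j,a}-\mu_{j,b}+b-a$, for $a<b$, has distance greater than $d$ from $p\Z$.

\begin{corx}\label{C}
If $\sigma$ is non-Steinberg and a single $\mu_j$ is $e(n-1)$-deep, then $\Sat$ is an isomorphism. The proportion of non-Steinberg weights for which $\Sat$ is not an isomorphism lies between $1/(q-1)$ and $C/q$, where $C$ depends only on $n,e,f$.
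\end{corx}

By comparison, a depth hypothesis at every embedding leaves a proportion of order $1/p$ undecided. We do not obtain a necessary and sufficient condition when $K\ne\Qp$.

\begin{rmkx}
Besides \cite{Lee}, the closest earlier results concern unramified $K$. For generic $\sigma$, the ring $\cO(\cC_\sigma)$ is computed in \cite{HJKLW}. For $n=2$, non-generic weights are treated in \cite{GKKSW}, and Kansal--Savoie \cite{KS} determine the normal components when $p>3$. In that setting they cover some weights that Theorem \ref{B} does not. As in \cite{LLMPQ,Lee}, our functions are built from minors of Frobenius matrices.
\end{rmkx}

In \S\ref{s:BK} we put the \'etale $\varphi$-module of an ordinary point into a normal form. For $K=\Qp$ this uses the $\mu_p$-equivariance of crystalline Breuil--Kisin modules modulo $p$, an idea of Bhatt--Gee--Kisin \cite{BGK}; we include a proof of what we need. In \S\ref{s:functions} we construct the functions. Under genericity hypotheses one can rely on the uniqueness of Breuil--Kisin lattices, as in \cite{LLLM,Lee}. We instead spread out only part of a lattice chain, using projectors made from $\varphi$ and its left inverse $\psi$, and we give a trace formula that is insensitive to the rest of the chain. In \S\ref{s:Wach} we treat resonant weights. We degenerate Wach modules, with the approximation method of Berger--Li--Zhu \cite{BLZ}, to a point at which some $y_i$ would have to take two values.

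\section{Notations and preliminaries}

\subsection{Galois theory}
Let $\varepsilon$ be the cyclotomic character and $\omega$ its reduction. Fix a geometric Frobenius $\Frob$ and a uniformizer $\pi$. For $K=\Qp$ we take $\pi=-p$ and $\omega(\Frob)=1$. The unramified character sending $\Frob$ to $\alpha$ is $\ur_\alpha$. We view characters of $k_K^\times$ as characters of inertia by class field theory, normalized as in \cite{Lee}.

All functors from Galois representations to $\varphi$-modules are contravariant. By \cite[Prop.~3.7.2]{EG}, restriction to $K(\pi^{1/p^\infty})$ attaches an \'etale $\varphi$-module to every $A$-point of $\cX_n$. Having fixed $\kappa$, we write $D$ for its $\kappa$-component. This is a projective $A((u))$-module with an $A$-linear operator $\Phi=\varphi^f$, semilinear for $u\mapsto u^q$. For $z\in\Q^n$ and $I\subset\{1,\dots,n\}$ we put $u^z=\mathrm{diag}(u^{z_k})$ and $z(I)=\sum_{k\in I}z_k$.

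\subsection{The component of a Serre weight}\label{ss:comp}
From now on $\sigma$ is non-Steinberg. We call $\rhobar:G_K\to\GL_n(\F)$ \emph{ordinary} if it is upper triangular with diagonal characters $\chi_k$ such that
\begin{itemize}
\item $\chi_k=\xi_k\omega^{n-k}$ on inertia;
\item the $\alpha_k=\chi_k(\Frob)$ are distinct, and $\chi_a\chi_b^{-1}\ne\omega$ for $a<b$.
\end{itemize}
The groups $H^0$ and $H^2$ of $\chi_a\chi_b^{-1}$ then vanish for $a<b$. So the ordinary representations form an irreducible family, and its closure is $\cC_\sigma$ \cite[\S\S5.4--5.5]{EG}. Moreover, an ordinary $\rhobar$ has an upper triangular lift with any prescribed lifts of the $\chi_k$. We also recall that $\cC_\sigma(\F)$ is stable under semisimplification \cite[Thm.~6.6.3]{EG}.

Lee's construction \cite[\S5.3]{Lee} shows that any $g\in\cO(\cC_\sigma)$ is given on ordinary points by an element of $\F[y_1,\dots,y_{n-1},y_n^{\pm1}]$, where
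\[
y_i=\alpha_1\cdots\alpha_i .
\]
This element is $\Sat(g)$, up to a rescaling of the $y_i$ that depends on the choice of $\Frob$. We say that $y_i$ is \emph{regular} if it extends to a function on $\cC_\sigma$. The determinant shows that $y_n^{\pm1}$ are regular. Hence $\Sat$ is an isomorphism if and only if $y_1,\dots,y_{n-1}$ are regular.

For $K=\Qp$ we write $\cC_\lam=\cC_\sigma$; here $\chi_k=\omega^{\lam_k}\ur_{\alpha_k}$.

\subsection{Non-resonant weights}
Non-resonance is preserved by adding a constant to $\lam$, by $\lam\mapsto(-\lam_n,\dots,-\lam_1)$, and by passing to a consecutive subsequence. When $\lam_n=0$, we let $t_k\in[0,p)$ be the residue of $\lam_k$ and write
\[
h=\lam_1=pY+\varrho,\qquad \varrho=t_1 .
\]

\begin{lem}\label{comb}
Let $\lam$ be non-resonant with $\lam_n=0$. Then $Y\le h/(p-1)<Y+1$. If $a<b$ and $\lam_b-\lam_a\equiv y\pmod p$ with $1\le y\le Y$, then $y=Y$, $t_a>\varrho$ and $t_b=t_a+Y$. In particular $a\ne1$ and $b\ne n$.
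\end{lem}

\begin{proof}
Let $a<b$, and let $y\ge1$ be congruent to $\lam_b-\lam_a$. Taking $x'=t_b$ and $x=t_b+y(p-1)$, we see that non-resonance gives $t_b+y(p-1)>h$. For $(a,b)=(1,n)$ and $y=p-\varrho$ this says $Y+\varrho<p-1$, which is the first assertion. If $y\le Y$, then $(y+1)(p-1)>h\ge Y(p-1)$ forces $y=Y$. The inequality then reads $t_b>\varrho+Y$.
\end{proof}

\section{Breuil--Kisin modules of ordinary representations}\label{s:BK}

In this section we find two normal forms for the module $D$ of an ordinary $\rhobar$. The first (\S\ref{ss:tame}) is valid for all $K$, and the second (\S\ref{ss:crys}) is a sharper one for $\Qp$.

Let $z,\delta\in\Q^n$ with $\delta_1>\dots>\delta_n=0$. A \emph{frame of type $(z,\delta)$} is a basis $e_1,\dots,e_n$ of $D$, adapted to the flag coming from $\rhobar$, in which $\Phi$ has matrix
\[
u^{\delta-z}\,X\,u^{qz},\qquad X\in\GL_n(\F[[u^{1/N}]])\ \text{ lower triangular},
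\]
for some $N$. Let $c_k$ be the $k$-th diagonal entry of $X(0)$. The $k$-th graded piece of $D$ corresponds to $\chi_k$, so $c_k\alpha_k$ does not depend on $\rhobar$.

\subsection{Tame lifts}\label{ss:tame}
Let $L/\Qp$ be finite, with a chosen uniformizer and Eisenstein polynomial $E$. Let $\F_0\subset\F$ be a large finite field, and let $\rho:G_L\to\GL_n(W(\F_0))$ be upper triangular. Suppose that its diagonal characters are unramified twists of $\varepsilon^{\nu_k}$, with $\nu_1>\dots>\nu_n\ge0$. Then $\rho$ is semistable \cite{PR}. By \cite[Prop.~2.1.12, Lem.~2.1.15]{Kisin}, its \'etale $\varphi$-module contains a unique Breuil--Kisin module $\fM$, and $\fM$ is functorial in the \'etale $\varphi$-module.

\begin{lem}\label{ordBK}
In a basis of $\fM$ adapted to the flag, $\varphi$ has matrix $E^\nu X$ with $X$ invertible and lower triangular.
\end{lem}

\begin{proof}
After a twist, $\nu_n=0$. The last character gives a submodule $\fN\subset\fM$ with $\varphi^*\fN=\fN$, and $\fN/p\to\fM/p$ is injective. A primitive vector $x\in\fN/p$ stays primitive in $\fM/p$: otherwise $\varphi^j(x)\to0$, although all the $\varphi^j(x)$ are primitive in $\fN/p$. So $\fN$ is a direct summand. By uniqueness, $\fM/\fN$ is the Breuil--Kisin module of the subrepresentation of rank $n-1$, and we conclude by induction.
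\end{proof}

\begin{prop}\label{tameframe}
Write $\xi_k=\kappa^{m_k}$ and $z=(m_k/(q-1))_k$. For all sufficiently small rational $\tau>0$, every ordinary $\rhobar$ has a frame of type
\[
\Bigl(z+\tau\eta,\ (q-1)\bigl(\tfrac e{p-1}-\tau\bigr)\eta\Bigr).
\]
\end{prop}

\begin{proof}
Lift $\rhobar$ with diagonal characters $[\chi_k\omega^{k-n}]\varepsilon^{n-k}$, and apply Lemma \ref{ordBK} over $L=K(\pi^{1/(q-1)})$. The variable is now $u^{1/(q-1)}$, and $E\equiv u^e$ modulo $p$. The group $\mathrm{Gal}(L/K)$ acts on $\fM$ by uniqueness. Choose an eigenbasis $\tilde e_k$ of the $\kappa$-component of $\fM/p$ adapted to the flag; the group acts on $\tilde e_k$ by $\xi_k^{-1}$. In this basis $\Phi$ has matrix $u^\delta X$, where $\delta=\frac{e(q-1)}{p-1}\eta$. The invariant vectors $u^{z_k}\tilde e_k$ form a frame of type $(z,\delta)$.

If $X(0)_{jk}\ne0$, then both $\delta_j-z_j+qz_k$ and $\delta_j-z_j+qz_j$ are integers, so $z_j-z_k\in\Z$. We may therefore change the eigenbasis by the constant unipotent matrix $g$ for which $X(0)g$ is diagonal. Since $u^{-\delta}g^{-1}u^\delta$ has constant term $1$, the new $X(0)$ is diagonal. Then $u^{q\tau\eta}Xu^{-q\tau\eta}$ is integral whenever $q\tau(n-1)<1/(q-1)$, and the frame has the asserted type.
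\end{proof}

\subsection{Crystalline lifts}\label{ss:crys}

\begin{prop}\label{crysframe}
Let $K=\Qp$ and $\lam_n=0$. Every ordinary $\rhobar$ has a frame in which $\varphi$ has matrix $Xu^\lam$ with $X\in\GL_n(\F[[u]])$. In other words, it has a frame of type $(\lam/p,\lam/p)$.
\end{prop}

\begin{proof}
Lift $\rhobar$ with diagonal characters $\varepsilon^{\lam_k}\ur_{[\alpha_k]}$. The lift is semistable, and it is crystalline because the $\alpha_k$ are distinct. Put $M=\fM/p\otimes_{\F_0}\F$. We first show that
\begin{equation}\label{graded}
M=\bigoplus_{j=0}^{p-1}M\cap u^j\varphi(D).
\end{equation}

By \cite[Thm.~5.6, \S7]{BS2}, $\fM$ is the value of a prismatic $F$-crystal on $(\Z_p[[u]],u+p)$. So it has a Frobenius-equivariant descent datum over the self-product of this prism. The self-product is the completion of the $\delta$-ring obtained from $\Z_p[[u_1,u_2]]$ by freely adjoining $(u_2-u_1)/(u_1+p)$ \cite[Prop.~3.13]{BS1}.

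Let $R=\F_p[[u]][\zeta]/\zeta^2$. In $W(R)$ we have $p([1+\zeta]-1)=V([1+\zeta]^p-1)=0$. Hence
\[
u_1\mapsto[u],\qquad u_2\mapsto[(1+\zeta)u],\qquad \frac{u_2-u_1}{u_1+p}\mapsto[1+\zeta]-1
\]
defines a map of $\delta$-rings to $W(R)$. Projecting to $R$ and completing, we get a ring map from the self-product to $R$, which factors through the diagonal modulo $\zeta$. The pullback of the descent datum has the form $1+\zeta\nabla$, where $\nabla:M\to M$ is a derivation over $u\frac d{du}$. Frobenius kills $\zeta$, so $\nabla\varphi=0$. Thus $\nabla$ acts on $u^j\varphi(D)$ by $j$, which proves \eqref{graded}.

Let $M_k\subset M$ be the step of the flag with weights $\lam_k,\dots,\lam_n$, and let $\bar e_k$ generate $M_k/M_{k+1}$. Each $M_k$ inherits the grading \eqref{graded}. So the generator $u^{-\lam_k}\varphi(\bar e_k)$ has a lift $u^{-\lam_k}\varphi(e_k)\in M_k$, where $e_k\in M_k[1/u]$ lifts $\bar e_k$. Lemma \ref{ordBK} gives $u^{\lam_k}M_k\subset\varphi^*M_k$, whence $e_k\in M_k$. These vectors form the required frame.
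\end{proof}

\section{Global functions}\label{s:functions}

In \S\ref{ss:latt} we spread out lattices from the ordinary points. In \S\ref{ss:trace} we express $y_i$ as a trace and prove Theorem \ref{B}. In \S\ref{ss:Qp} we refine the trace formula to cover all non-resonant weights.

Fix a type $(z,\delta)$ for which all ordinary points have frames, and put $\epsilon=\delta_1/(q-1)$. Let $\mathrm{Spec}\,A\to\cC_\sigma$ be smooth, with $A$ of finite type. Then $A$ is reduced and its ordinary points are dense, so identities over $A$ can be checked at those points. In particular, local extensions of $y_i$ glue, and we may replace $A$ by an \'etale neighbourhood of any closed point.

\subsection{Lattices in families}\label{ss:latt}
At an ordinary point $s$, a frame defines a valuation and a chain of lattices in $D_s$:
\[
w\Bigl(\sum a_ke_k\Bigr)=\min_k(\val(a_k)+z_k),\qquad L_t=\{x: w(x)\ge t\}.
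\]
A basis $\ell_k$ is \emph{orthogonal} if $w(\sum a_k\ell_k)=\min_k(\val(a_k)+w(\ell_k))$. We extend $w$ to exterior powers in the usual way.

\begin{lem}\label{rigid}
Suppose that $w$ takes no value in $[t-\epsilon,t)$. Then there is a projective $A[[u]]$-lattice $\cL_t\subset D$ that specializes to $L_t$ at every ordinary point. It is a direct summand of $D$ as an $A$-module.
\end{lem}

\begin{proof}
Define $\psi:D\to D$ by $\psi(\sum_{j=0}^{q-1}u^j\Phi(x_j))=x_0$. The shape of a frame gives
\[
qw(x)\le w(\Phi x)\le qw(x)+\delta_1,\qquad qw(\psi x)\ge w(x)-\delta_1 .
\]
Realize $D$ as a direct summand of a finite free $A((u))$-module, and let $\val$ be the induced valuation on $D_s$. The linearization of $\Phi$ and its inverse are given by matrices over $A((u))$. So $\val(\Phi x)-q\,\val(x)$ is bounded independently of $x\neq0$ and $s$. Thus $\Delta=w-\val$ satisfies $|\Delta(\Phi x)-q\Delta(x)|\le C$, with $C$ independent of $s$. For each $s$ the function $\Delta$ is bounded, and it follows that $|\Delta|\le C$.

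Let $\pr:D\to D$ discard the terms of degree less than $q^mt-C$ and then project back to $D$. Put $\Theta=\psi^m\circ\pr\circ\Phi^m$. At an ordinary point, $\Theta$ is the identity on $L_t$. On its image we have $w\ge t-\epsilon-C'q^{-m}$, with $C'$ independent of $m$ and $s$. For large $m$ it is therefore a projector onto $L_t$ at every ordinary point.

Hence $\Theta^2=\Theta$, and $\cL_t=\Theta(D)$ consists of the elements that specialize into $L_t$ at all ordinary points. This is a bounded open $A[[u]]$-submodule, so it is finitely generated. As $D/\cL_t$ is $A$-flat, so is $\cL_t/u\cL_t$, and $\cL_t$ is projective.
\end{proof}

\subsection{A trace formula}\label{ss:trace}
Fix $1\le i<n$ and put $B=\{i+1,\dots,n\}$ and $r=n-i$. The function $c_B=\prod_{k\in B}c_k$ is a non-zero constant multiple of $y_i/y_n$, so it is enough to extend $c_B$.

Call the elements of $z_k+\Z$ \emph{blue} if $k\in B$ and \emph{red} if $k\notin B$. A value of $w$ may have both colours. A \emph{cut} is a blue value such that the preceding value is red. Fix a half-open interval of length $1$, and let $t_k$ be the representative of $z_k+\Z$ in it. The cuts divide it into half-open intervals $J$. Within each $J$, no red value is smaller than a blue one.

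Let $r_J$ be the number of $k\in B$ with $t_k\in J$. Let $\cI$ be the set of those $I\subset\{1,\dots,n\}$ that have exactly $r_J$ such indices for each $J$. Then $t(I)\ge t(B)$ for $I\in\cI$. Put $d=\delta(B)+(q-1)t(B)\in\Z$.

\begin{lem}\label{trace}
At an ordinary point, let $\ell_k$ be any orthogonal basis with $w(\ell_k)=t_k$. Then $c_B$ is the sum, over $I\in\cI$, of the coefficient of $u^d\ell_I$ in $\Phi(\ell_I)$.
\end{lem}

\begin{proof}
Rescale the $e_k$ so that $z_k=t_k$. The matrix $u^{-\delta(B)}\bigwedge^r(u^\delta X)$ is integral. Its constant term vanishes outside the row $B$, whose diagonal entry is $c_B$. Consequently
\[
w(u^{-d}\Phi x)-t(B)\ge q\,(w(x)-t(B))\qquad\text{for }x\in\textstyle\bigwedge^rD_s ,
\]
so the sets $I$ with $t(I)>t(B)$ contribute nothing. On the graded piece $w=t(B)$, the operator $u^{-d}\Phi$ has image spanned by $e_B$, and it multiplies $e_B$ by $c_B$. The class of $e_B$ involves only those $\ell_I$ for which $(t_k)_{k\in I}$ is a permutation of $(t_k)_{k\in B}$. These $I$ belong to $\cI$. The sum is therefore the trace of this operator, which is $c_B$.
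\end{proof}

Call a cut \emph{rigid} if its distance from the preceding value exceeds $\epsilon$, and \emph{loose} otherwise.

\begin{prop}\label{allrigid}
If all cuts are rigid, then $y_i$ is regular.
\end{prop}

\begin{proof}
Let the interval of length $1$ start at a cut $t$. Lemma \ref{rigid} gives a chain of lattices between $\cL_t$ and $u\cL_t$, indexed by the cuts. Locally on $A$, write $\cL_t=V[[u]]$, where $V=\bigoplus_JV_J$ is a free $A$-module splitting this chain. Taking the coefficient of $u^d$ in $\bigwedge^r\Phi$ and projecting gives an endomorphism of $\bigotimes_J\bigwedge^{r_J}V_J$. At an ordinary point, $V_s$ has an orthogonal basis compatible with the summands. By Lemma \ref{trace}, the trace of this endomorphism extends $c_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Use the type of Proposition \ref{tameframe}, for which $\epsilon=(n-1)(\frac e{p-1}-\tau)$. For $a<b$ and small $\tau$, the number $z_b-z_a$ is congruent modulo $\Z$ to $1-\frac{m_{ab}}{q-1}-\tau(b-a)$. By hypothesis this lies in $(\epsilon,1)$. So all cuts are rigid, for every $i$.

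If equality holds for $(1,n)$, then $\chi_1$ and $\chi_n$ agree on inertia. In general, if $\chi_a$ and $\chi_b$ agree on inertia for some $a<b$, then exchanging them in a general split ordinary representation changes $y_a$ but not the point. So $y_a$ is not regular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Choose $\kappa$ so that $\mu_j$ is the coefficient of $p^{f-1}$ in the $q$-restricted highest weight. Then $pm_{ab}/(q-1)$ is congruent modulo $p\Z$ to $\mu_{j,a}-\mu_{j,b}$ plus a number in $[0,b-a]$. If $\mu_j$ is $e(n-1)$-deep, it is therefore at most $p-1-e(n-1)$, and Theorem \ref{B} applies.

Up to twist there are $(q-1)^{n-1}$ non-Steinberg weights. For an exceptional one, each $\mu_j$ has at most $\binom n2(2e(n-1)+1)p^{n-2}$ possibilities up to twist. This gives the upper bound. The lower bound counts the weights for which $\chi_1$ and $\chi_2$ agree on inertia.
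\end{proof}

\subsection{The case of $\Qp$}\label{ss:Qp}
We now prove that $y_i$ is regular when $K=\Qp$ and $\lam$ is non-resonant. We twist so that $\lam_n=0$ and use Proposition \ref{crysframe}.

In this subsection we multiply $w$ by $p$, and we index lattices and cuts accordingly. Thus $w(u^je_k)=pj+\lam_k$, the $t_k\in[0,p)$ are those of Lemma \ref{comb}, and
\[
pd=\lam(B)+(p-1)t(B).
\]
Let $M$ be the lattice spanned by the $e_k$. For any orthogonal basis with $w(\ell_k)=t_k$, the vectors $u^{-t_k}\varphi(\ell_k)$ form a basis of $M$. Hence $\varphi(L_t)\subset u^tM$ and $\psi(u^tM)=L_t$.

By Lemmas \ref{comb} and \ref{rigid}, the lattices $\cL_0$ and $\cL_{\varrho+1}=\cL_{\varrho+Y+1}$ exist. Moreover, the value preceding a loose cut $t\in[0,p)$ is $t-Y$, and $t-Y>\varrho$. By Proposition \ref{allrigid} we may assume that there is a loose cut. Then $Y\ge1$, some red index has $\lam_a<pY$, and some blue index has $\lam_b>\varrho$. So $\lam_k<pY$ for all blue $k$, and $\lam_k>\varrho$ for all red $k$. Let $R=uM+\langle e_1,\dots,e_i\rangle$. We obtain
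\begin{equation}\label{incl}
u^{Y-1}L_{\varrho+1}\subset M\subset L_0,\qquad u^YL_0\subset R\subset L_{\varrho+1}.
\end{equation}

Lemma \ref{rigid} does not apply at a loose cut. We use the following substitute.

\begin{lem}\label{loose}
\'Etale locally near a closed point $s_0$, there are projective lattices $\cL_t^\pm$, for the loose cuts $t\in[0,p)$, that form a chain and satisfy
\[
L_{t-Y}\supset\cL^+_{t,s}\supset L_t\supset\cL^-_{t,s}\supset L_{t+1}
\]
at all ordinary points $s$.
\end{lem}

\begin{proof}
Let $\pr^+$ and $\pr^-$ be $A$-linear projectors of $D$ onto $u^t\cL_0$ and $u^t\cL_{\varrho+1}$, and put $\Theta^\pm=\psi\circ\pr^\pm\circ\varphi$. By \eqref{incl}, $\Theta^+$ is the identity on $L_t$ and has image in $L_{t-Y}$. Likewise $\Theta^-$ is the identity on $L_{t+1}$ and has image in $L_{t-Y+1}=L_t$.

\'Etale locally, $\cL_0/u\cL_0$ is the direct sum of a part on which $\Theta^\pm$ is invertible and a part on which $1-\Theta^\pm$ is invertible. Let $\cL_t^\pm$ be the preimage of the first part. The lattices form a chain automatically unless $t-Y$ is also a loose cut. Proceeding in increasing order of $t$, in that case we first replace $\Theta^+$ by its composite with a projector onto $\cL^-_{t-Y}$.
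\end{proof}

Choose these lattices so that $\sum_t\mathrm{rank}(\cL_t^+/\cL_t^-)$ is minimal. Together with the lattices at the rigid cuts they form a chain, and we split it as before:
\[
\cL_0=V[[u]],\qquad V=\bigoplus_JV_J\oplus W,\qquad W=\bigoplus_tW_t .
\]
Here $W_t$ lifts $\cL_t^+/\cL_t^-$, and $V_J$ accounts for the rest of the interval $J$. At an ordinary point we choose an orthogonal basis $\ell_k$ of $V_s$, compatible with the summands, with $w(\ell_k)=t_k$. The basis vectors in $W_t$ have value $t$ or $t-Y$. Let $S_t=W_t\cap L_t$ and $S=\bigoplus S_t$. These subspaces depend on the point, but their dimensions do not. Put $\varsigma=\dim S$.

Define $A((u))$-linear maps $\iota:W((u))\to D$ and $\jmath:D\to W((u))$ by
\[
\iota|_{W_t}=u^{-t}\varphi,\qquad \jmath\iota=1,\qquad\jmath\varphi(V_J)=0 .
\]
At an ordinary point, $\jmath(M)$ equals $M_W:=S[[u]]+u^YW[[u]]$, and $\iota(M_W)\subset M$.

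We truncate these maps using $A$-linear projectors. Projecting $\iota|_W$ into $\cL_0$ gives $\bar\iota:W[[u]]\to\cL_0$. Projecting $\jmath\in D^\vee\otimes_AW$ into $u\cL_{\varrho+1}^\vee\otimes_AW$ gives a map $\bar\jmath$ with $\bar\jmath(\cL_{\varrho+1})\subset uW[[u]]$, and hence with $\bar\jmath(\cL_0)\subset W[[u]]$. By \eqref{incl}, at ordinary points $\iota-\bar\iota$ kills $S$, and $\jmath-\bar\jmath$ takes values in $S((u))$. Therefore $\bar\iota(M_W)\subset M$ and $\bar\jmath(M)\subset M_W$.

\begin{lem}\label{proj}
Near $s_0$ the map $\bar\jmath\bar\iota$ is an automorphism of $W[[u]]$. At ordinary points the idempotent $\Pi=\bar\iota(\bar\jmath\bar\iota)^{-1}\bar\jmath$ preserves $L_0$, $M$ and $R$. It maps $L_{\varrho+1}$ into $uL_0$, and it has rank $\varsigma$ on $M/R$.
\end{lem}

\begin{proof}
Suppose that $\iota\ne\bar\iota$ at $s_0$. A coordinate of the difference is a linear form on some $W_t$ that is non-zero at $s_0$ and kills $S_t$ at all ordinary points. Its kernel lets us shrink $\cL_t^+$, contradicting minimality. Similarly, if $\jmath\ne\bar\jmath$ at $s_0$, we find a vector of some $W_t$ that is non-zero at $s_0$ and lies in $S_t$ at all ordinary points. It lets us enlarge $\cL_t^-$. Hence $\bar\jmath\bar\iota=1$ at $s_0$.

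We get $\Pi L_0=\bar\iota(W[[u]])$, $\Pi M=\bar\iota(M_W)$ and $\Pi L_{\varrho+1}\subset u\Pi L_0$. By \eqref{incl},
\[
\Pi R\subset\Pi M\cap u\Pi L_0\subset uM+u^YL_0\subset R .
\]
The image of $\Pi$ on $M/R$ is spanned by $\bar\iota(S)$, and $\bar\iota(S)\cap L_{\varrho+1}=0$.
\end{proof}

We can now write down the function. On $W_t$ put $\varphi^+=u^t\bar\iota$ and $\varphi^-=\varphi-\varphi^+$. Then $\varphi:V\to D$ is the sum of the pieces $\varphi|_{V_J}$ and $\varphi^\pm|_{W_t}$, each extended by zero. We attach $\varphi|_{V_J}$ to $J$, $\varphi^+|_{W_t}$ to the interval starting at $t$, and $\varphi^-|_{W_t}$ to the interval ending at $t$.

Expand $\bigwedge^r\varphi:\bigwedge^rV\to\bigwedge^rD$ by multidegree in the pieces, and keep only the components that have
\begin{enumerate}
\item total degree $r_J$ in the pieces attached to $J$, for every $J$;
\item degree at most $\dim S_t$ in $\varphi^+|_{W_t}$, for every $t$.
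\end{enumerate}
Let $T$ be their sum, followed by the projection of $\bigwedge^rD$ onto $\bigwedge^\varsigma\Pi D\otimes\bigwedge^{r-\varsigma}(1-\Pi)D$. The coefficient of $u^d$ in $T$ is an endomorphism of $\bigwedge^rV$. The next result completes the proof of the ``if'' part of Theorem \ref{A}.

\begin{prop}
The trace of this endomorphism equals $c_B$ at every ordinary point.
\end{prop}

\begin{proof}
We compute the coefficient of $u^d\ell_I$ in $T\ell_I$. Note that $\varphi^-$ kills $S$. So each non-zero factor coming from $\ell_k$ is attached to the interval containing $t_k$, with one exception. If $\ell_k\in W_t\setminus S_t$, the factor $\varphi^+(\ell_k)$ is attached to the next interval. We call such a factor \emph{moved}.

Let $w'(x)$ be $w(x)$ rounded down to the nearest loose cut or multiple of $p$, and put $t'_k=w'(\ell_k)$. Orthogonal bases for $w$ are also orthogonal for $w'$, and we extend $w'$ to exterior powers using such bases. By (1), a non-zero term of $T\ell_I$ either has no moved factor, in which case $I\in\cI$, or has one, in which case $t'(I)<t'(B)$ and $I\notin\cI$.

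\emph{Suppose that $I\in\cI$.} There is a single term. Before the projection, it is obtained from $\varphi(\ell_I)=u^{t(I)}\bigwedge_{k\in I}u^{-t_k}\varphi(\ell_k)$ by changing some factors by elements of $u^YL_0\subset R$. By Lemma \ref{proj}, the projection preserves $\bigwedge^rM$ and is the identity on $\bigwedge^r(M/R)$. So $u^{-t(I)}(T\ell_I-\varphi\ell_I)$ lies in the kernel of $\bigwedge^rM\to\bigwedge^r(M/R)$, on which $w>\lam(B)$. Thus
\[
w\bigl(u^{-d}(T\ell_I-\varphi\ell_I)\bigr)>t(B)+p\,(t(I)-t(B))\ge t(I).
\]
By Lemma \ref{trace}, the sets $I\in\cI$ contribute $c_B$ in total.

\emph{Suppose that $t'(I)<t'(B)$.} A factor $\varphi^+(\ell_k)$ with $\ell_k\in W_t$ lies in $u^t\Pi L_0$. Every other factor lies in $u^{t_k}M$. By (2), the exponents attached to $J$ form a sub-multiset of $(t_k)_{t_k\in J}$. By (1) and the ordering of the colours, all these exponents add up to at least $t(B)$. Hence
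\[
T\ell_I\in u^{t(B)}\textstyle\bigwedge^\varsigma\Pi L_0\otimes\bigwedge^{r-\varsigma}(1-\Pi)M .
\]
By Lemma \ref{proj}, the decomposition $\Pi D\oplus(1-\Pi)D$ is orthogonal for $w'$, and $w'$ vanishes on the primitive vectors of $\Pi L_0$. Let $x\in\bigwedge^{r-\varsigma}(1-\Pi)M$, and let $x_0$ generate $\bigwedge^\varsigma\bar\iota(S)$. Then $x_0\wedge x\in\bigwedge^rM$, so
\[
w'(x)=w'(x_0\wedge x)\ge w'(e_B)=\lam(B)-t(B)+t'(B).
\]
It follows that $w'(u^{-d}T\ell_I)\ge t'(B)>t'(I)$, and $I$ contributes nothing.
\end{proof}

\section{Degenerations of Wach modules}\label{s:Wach}

In this section $K=\Qp$. In \S\ref{ss:Wach} we set up two ways of producing limits of ordinary Wach modules. We use them in \S\ref{ss:chars} to find further characters in points of $\cC_\lam$, and we finish the proof of Theorem \ref{A} in \S\ref{ss:fail}.

\subsection{Wach modules}\label{ss:Wach}
The $A$-points of $\cX_n$ are the \'etale $(\varphi,\gamma)$-modules over $A((v))$. Here $\gamma$ generates the Galois group of the cyclotomic $\Z_p$-extension, $\varphi(v)=v^p$, and $\gamma(v)\equiv v$ modulo $v^2$. We keep the contravariant convention. Thus the rank one module with Frobenius $cv^x$ corresponds to $\omega^x\ur_{1/c}$.

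Let $\lam_n=0$. Let $\cW_\lam$ be the affine scheme, of infinite type, of pairs $(P,G)$ with
\[
P,\ v^hP^{-1}\in\Mat_n(A[[v]]),\qquad G\in1+v\Mat_n(A[[v]]),\qquad G\gamma(P)=P\varphi(G).
\]
These are the matrices of $\varphi$ and $\gamma$ on a lattice $M$, so $\cW_\lam$ maps to $\cX_n$. Call an $\F$-point \emph{ordinary} if there are distinct $c_1,\dots,c_n\in\F^\times$ such that, for every $B=\{i+1,\dots,n\}$ with $0\le i<n$, the matrix $v^{-\lam(B)}\bigwedge^{n-i}P$ is integral and has trace $c_B$ at $v=0$. Let $\cW_\lam^\circ$ be the Zariski closure of the ordinary points.

At an ordinary point, $P$ has elementary divisors $v^{\lam_k}$. Iterating $c_n^{-1}\varphi$ gives the unique $\varphi$-eigenvector lifting a generator of the image of $P(0)$. It is fixed by $\gamma$, and the quotient by it is, up to twist, ordinary of rank $n-1$. So the Galois representation is ordinary, and \emph{$\cW^\circ_\lam$ maps to $\cC_\lam$}.

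The following is the approximation argument of \cite{BLZ}.

\begin{lem}\label{BLZ}
Let $N>h/(p-1)$ be an integer. Suppose that $(P,G_1)$ satisfies the first two conditions above, and that $P\varphi(G_1)\gamma(P)^{-1}\equiv G_1$ modulo $v^N$. Then there is a unique $G\equiv G_1$ modulo $v^N$ with $(P,G)\in\cW_\lam(A)$.
\end{lem}

\begin{proof}
The map $Z\mapsto P\varphi(Z)\gamma(P)^{-1}$ sends $v^m\Mat_n$ into $v^{pm-h}\Mat_n$, so it is a contraction on $G_1+v^N\Mat_n$.
\end{proof}

\begin{lem}\label{ext}
Let $\lam'=(\lam_2,\dots,\lam_n)$ and $M'\in\cW^\circ_{\lam'}(\F)$. For all but finitely many $c_1\in\F^\times$, the following holds. Every point of $\cW_\lam(\F)$ with submodule $M'$, and with Frobenius $c_1v^h$ on the quotient, lies in $\cW^\circ_\lam$.
\end{lem}

\begin{proof}
Twist by the inverse of the rank one quotient, and put $F=\varphi^*M'$. Then $F\supset v^{-1}M'$. The integrality of $v^hP^{-1}$ shows that the points in question are given by the $1$-cocycles of the subcomplex
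\[
M'\xrightarrow{(\varphi-1,\ \gamma-1)}F\oplus vM'\xrightarrow{(\gamma-1)\oplus(1-\varphi)}v^2F
\]
of the Herr complex \cite{Herr} of $M'[1/v]$.

For large $N$, the map $\varphi-1$ is bijective on $v^NM'$. Dividing each summand by $v^NM'$ gives a quasi-isomorphic finite complex, of Euler characteristic $1-n$. If $x\in M'[1/v]$ and $(\varphi-1)x\in F$, then $x\in M'$ by comparing poles. So $H^1$ injects into Galois cohomology. For all but finitely many $c_1$ the latter has dimension $n-1$, and then our complex has $H^2=0$.

The finite complex is defined over $\cW_{\lam'}\times\mathbf G_m$, and its terms are vector bundles. Its last differential is surjective at $(M',c_1)$. Any cocycle therefore extends over a neighbourhood $U$ of this point, which gives a morphism $U\to\cW_\lam$. It sends a pair to an ordinary point if the first entry is ordinary and the second differs from $c_2,\dots,c_n$. Such pairs are dense in $U\cap(\cW^\circ_{\lam'}\times\mathbf G_m)$.
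\end{proof}

\subsection{Characters in a non-resonant component}\label{ss:chars}
For $c\in\F^\times$, let $P_c$ be the matrix defined by
\[
\varphi(e_k)=v^{\lam_k}e_{k+1}\quad(k<n),\qquad\varphi(e_n)=ce_1 .
\]
There is a diagonal $G_0$, independent of $c$, with $(P_c,G_0)\in\cW_\lam$. No other $G$ is possible. Indeed $GG_0^{-1}-1\in v\Mat_n$ would commute with $\varphi$. The sum of the valuations of its entries along a non-zero cyclic diagonal would then be positive and equal to $p$ times itself. We write $E_{jk}$ for the elementary matrices.

\begin{lem}\label{cyclic}
If $\lam$ is non-resonant, then $(P_c,G_0)\in\cW_\lam^\circ$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Put
\[
g=1+(a/c)E_{21},\qquad P=gP_c,\qquad G_1=gG_0g^{-1}.
\]
Then $G_1-G_0$ is a multiple of $vE_{21}$. So the congruence in Lemma \ref{BLZ} holds for $N=p-(\lam_1-\lam_2)$, and $N>h/(p-1)$ by Lemma \ref{comb}. We obtain a family in $\cW_\lam$, parametrized by $(a,c)\in\mathbf A^1\times\mathbf G_m$, which equals $(P_c,G_0)$ at $a=0$. It suffices to show that for each $a\ne0$ almost all its members lie in $\cW^\circ_\lam$.

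Consider $\Xi=a^{-1}(v^{-\lam_n}\varphi)\circ\dots\circ(v^{-\lam_2}\varphi)$. We have $\Xi(e_2)=e_2+(c/a)e_1$, and $\Xi(e_1)=a^{-1}v^me_n$ with $m\ge p^{n-2}\ge n-1$. For $j\ge n-1$, each factor of $\Xi$ maps $v^jM$ into $v^{j+1}M$. Thus $e_2'=\lim_j\Xi^j(e_2)$ exists, and it is congruent to $e_2+(c/a)e_1$ modulo $v^{n-1}$.

Put $e'_{k+1}=v^{-\lam_k}\varphi(e'_k)$, so that $e'_k\equiv e_k$ modulo $v$ for $3\le k\le n$. The vectors $e'_2,\dots,e'_n$ span a direct summand $M'$ on which $\varphi$ has the matrix $P_a$ for $\lam'$. Taking determinants, we see that the quotient has Frobenius $-(c/a)v^h$ in a suitable basis.

For almost all $c$ there is no non-zero map of \'etale $\varphi$-modules from $M'[1/v]$ to the quotient. Then $M'$ is $\gamma$-stable. By the uniqueness of $G_0$ and by induction, $M'\in\cW^\circ_{\lam'}$. Now apply Lemma \ref{ext}.
\end{proof}

If $\lam$ is the concatenation of $\lam'$ and $\lam''$, then direct sum maps $\cC_{\lam'}\times\cC_{\lam''}$ to $\cC_\lam$, as one checks on ordinary points.

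\begin{prop}\label{chars}
Let $\lam$ be non-resonant, and let $x\in[\lam_n,\lam_1]$ be congruent to $\lam_1$ or $\lam_n$ modulo $p$. Then there is a representation $\rhobar'$ such that $\omega^x\ur_\alpha\oplus\rhobar'$ lies in $\cC_\lam$ for all $\alpha\in\F^\times$.
\end{prop}

\begin{proof}
After dualizing and twisting, $x\equiv\lam_n=0$. If $x$ is one of the $\lam_k$, we take a sum of characters. Otherwise we use direct sums to discard initial terms of $\lam$, and assume that $\lam_2<x<\lam_1$. Then $x=pY$ with $Y\ge1$ and $\varrho\ge1$.

Let $g=1+(a/c)v^YE_{n1}$, with $a,c\in\F^\times$. For every $(P,G)\in\cW_\lam$ we have $gG\gamma(g)^{-1}\equiv G$ modulo $v^{Y+1}$. By Lemmas \ref{comb} and \ref{BLZ}, $P\mapsto gP$ lifts to an endomorphism of $\cW_\lam$. Since $g\equiv1$ modulo $v$, it preserves the ordinary points, and hence $\cW^\circ_\lam$. By Lemma \ref{cyclic}, some point of $\cC_\lam$ has Frobenius $gP_c$. It remains to find its semisimplification.

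Put $e_0=ce_1+av^Ye_n$, so that $\varphi(e_n)=e_0$ and $\varphi(e_0)=av^xe_0+cv^he_2$. Put $z_0=x/(p-1)$, and define positive numbers $z_2,\dots,z_n$ by
\[
pz_k=\lam_k+z_{k+1}\quad(2\le k<n),\qquad pz_n=\varrho+z_2 .
\]
We have $\lam_{j+1}\ge h-j(p-1)$, and the right side is non-positive for $j\ge n-1$. Hence
\[
z_2>\sum_{j\ge1}\frac{h-j(p-1)}{p^j}=\frac{h-p}{p-1},\qquad\nu:=\varrho+z_2-z_0>\frac{p(\varrho-1)}{p-1}\ge0 .
\]
In the rescaled basis $\tilde e_k=v^{-z_k}e_k$,
\[
\varphi(\tilde e_0)=a\tilde e_0+cv^\nu\tilde e_2,\qquad\varphi(\tilde e_k)=\tilde e_{k+1}\quad(2\le k<n),\qquad\varphi(\tilde e_n)=v^{-\nu}\tilde e_0 .
\]
The vector $\tilde e_0+\sum_{k\ge2}\beta_k\tilde e_k$ is multiplied by $\theta$ under $\varphi$ if
\[
\theta=a+v^{-\nu}\varphi(\beta_n),\qquad\theta\beta_2=cv^\nu,\qquad\theta\beta_{k+1}=\varphi(\beta_k).
\]
Iteration from $\beta=0$ gives a solution with $\theta\equiv a$, $v^{-\nu}\beta_2\equiv c/a$ and $v^{-\nu}\beta_k\equiv0$ for $k>2$, modulo positive powers of $v$.

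On the quotient by this line, the matrix $Q$ of $\varphi$ is congruent to the constant cyclic matrix $Q_0$ with $\tilde e_n\mapsto-(c/a)\tilde e_2$. The two are $\varphi$-conjugate by $\lim_jQ\varphi(Q)\cdots\varphi^{j-1}(Q)Q_0^{-j}$. In the original basis, both iterations take place over $\F((v))$.

A semisimple representation of $G_{\Qp}$ is tame, so it is determined by its $\varphi$-module. The semisimplification is therefore $\omega^x\ur_{1/a}\oplus\rhobar'$, where $\rhobar'$ depends only on $c/a$. We take $c=a=\alpha^{-1}$.
\end{proof}

\subsection{Resonant weights}\label{ss:fail}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{A}]
Suppose that $\lam$ is resonant and that all $y_i$ are regular. Restricting along direct sums with fixed characters, we see that all $y_i$ are regular for every consecutive subsequence of $\lam$. We may thus assume that all proper consecutive subsequences are non-resonant.

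Let $a,b,x,x'$ exhibit the resonance. We may translate $x$ and $x'$ by the same multiple of $p$, and there are two cases.
\begin{itemize}
\item If $x-x'\ge\lam_a-\lam_b$, we can arrange that $x\in[\lam_a,\lam_1]$ and $x'\in[\lam_n,\lam_b]$. We apply Proposition \ref{chars} to $(\lam_1,\dots,\lam_a)$ and to $(\lam_b,\dots,\lam_n)$.
\item If $x-x'<\lam_a-\lam_b$, we arrange that $x=\lam_a$. Then $x'\in[\lam_b,\lam_{a+1}]$, because $x-x'\ge p-1$. We apply Proposition \ref{chars} to $(\lam_a)$ and to $(\lam_{a+1},\dots,\lam_b)$.
\end{itemize}
Add fixed characters for the remaining indices. Since $\omega^x=\omega^{x'}$, in both cases there are $\rhobar_1$ and $\rhobar_2$ such that
\[
\omega^x\ur_\alpha\oplus\rhobar_1\in\cC_{(\lam_1,\dots,\lam_a)},\qquad\omega^x\ur_\beta\oplus\rhobar_2\in\cC_{(\lam_{a+1},\dots,\lam_n)}
\]
for all $\alpha,\beta\in\F^\times$. The pullback of $y_a$ to the product of these two components is the determinant of $\Frob$ on the first factor, as one checks on ordinary points. So the value of $y_a$ at the direct sum is $\alpha\det\rhobar_1(\Frob)$. The direct sum is symmetric in $\alpha$ and $\beta$, a contradiction.
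\end{proof}

\begin{thebibliography}{GKKSW}
\bibitem[BLZ]{BLZ} L.~Berger, H.~Li, H.~J.~Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. 329 (2004).
\bibitem[BGK]{BGK} B.~Bhatt, T.~Gee, M.~Kisin, work on reductions of crystalline representations via $\mu_p$-equivariance.
\bibitem[BS1]{BS1} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
\bibitem[BS2]{BS2} B.~Bhatt, P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).
\bibitem[EG]{EG} M.~Emerton, T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, 2023.
\bibitem[EGH]{EGH} M.~Emerton, T.~Gee, E.~Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.
\bibitem[GKKSW]{GKKSW} A.~Guzman, K.~Kansal, I.~Kountouridis, B.~Savoie, X.~Wang, \emph{Smoothness of components of the Emerton--Gee stack for $\GL_2$}, arXiv:2209.09439.
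\bibitem[Herr]{Herr} L.~Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France 126 (1998).
\bibitem[Herz]{Herzig} F.~Herzig, \emph{A Satake isomorphism in characteristic $p$}, Compos. Math. 147 (2011).
\bibitem[HJKLW]{HJKLW} E.~O.~Hjelle, L.~Jaburi, R.~Knak, Hao Lee, S.~Wang, \emph{Functions on irreducible components of the Emerton--Gee stack}, arXiv:2306.00141.
\bibitem[KS]{KS} K.~Kansal, B.~Savoie, \emph{Non-generic components of the Emerton--Gee stack for $\GL_2$}, arXiv:2407.07883.
\bibitem[Kis]{Kisin} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Progr. Math. 253, 2006.
\bibitem[LLLM]{LLLM} D.~Le, B.~V.~Le Hung, B.~Levin, S.~Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. 231 (2023).
\bibitem[LLMPQ]{LLMPQ} D.~Le, B.~V.~Le Hung, S.~Morra, C.~Park, Z.~Qian, \emph{Moduli of Fontaine--Laffaille representations and a mod-$p$ local-global compatibility result}, preprint, 2021.
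\bibitem[Lee]{Lee} Heejong Lee, \emph{Spectral mod $p$ Satake isomorphism for $\GL_n$}, arXiv:2402.14011.
\bibitem[PR]{PR} B.~Perrin-Riou, \emph{Repr\'esentations $p$-adiques ordinaires}, Ast\'erisque 223 (1994).
\end{thebibliography}

\end{document}
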